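\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{asp}{Assumption}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{exam}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\op}{\mathcal L}
\newcommand{\1}{\mathbf 1}
\newcommand{\wdt}{\widetilde}

\begin{document}
\title{A Sharp Stability Criterion for Coupled Jump Diffusions\\ with Degenerate Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
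This paper characterizes exponential stability in probability for a fully coupled pair of jump diffusions $(X,Y)$ in which $Y=0$ is an equilibrium. Such stability holds if and only if every ergodic measure of the boundary process has a negative transverse Lyapunov exponent, and these exponents give the optimal rate. The noise may be degenerate, the invariant measure need not be unique, and the coupled system may explode. Recurrence is required only on the boundary, where an integrable bound on the tails of return times suffices. A planar example shows that no nonintegrable bound does.
\end{abstract}

\section{Introduction}
Many random systems consist of a quantity that should die out and an environment with which it interacts. An infection and its hosts form such a pair, as do a tracking error and the agent being tracked. The noise in these models is often degenerate. It may act on a few coordinates only, or consist entirely of sudden shocks.

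When the quantity of interest is zero, the environment obeys a simpler equation, whose solution is called the boundary process. Can stability be decided from this process and the infinitesimal growth rate along it? How much recurrence must it have? We answer both questions.

For an isolated equilibrium, stability in the first approximation is classical \cite{Kh}. Compact invariant sets of deterministic systems are treated in \cite{ABS,Sch,SS}. For coupled jump diffusions the boundary is not compact. Nguyen, Nguyen, Nguyen, and Yin \cite[Theorem 2.1]{NNNY} proved a sufficient condition for stability in this setting. They assume globally Lipschitz coefficients, a uniformly elliptic environment, a unique invariant measure on the boundary, and a logarithmic Lyapunov function. Following Bena\"im \cite{Ben}, F\"oldes and Stacy \cite{FS} and Nguyen and Nguyen \cite{NN} obtained sufficient conditions for general Markov processes; see also \cite{BHT} for convergence in law. Their results allow degenerate noise and several invariant measures. In exchange, they impose drift and quadratic variation inequalities on the coupled process off the boundary. Thus the environment is kept under control either by ellipticity or by a Lyapunov function for the full system. We need neither.

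Consider $Z=(X,Y)\in\R^{\ell_1}\times\R^{\ell_2}$ solving
\begin{equation}\label{sys}
\begin{cases}
dX_t=b_1(Z_t)dt+\sigma_1(Z_t)dW_t+\int\gamma_1(Z_{t-},\phi)\wdt N(dt,d\phi),\\
dY_t=b_2(Z_t)dt+\sigma_2(Z_t)dW_t+\int\gamma_2(Z_{t-},\phi)\wdt N(dt,d\phi).
\end{cases}
\end{equation}
Here $W$ is a finite-dimensional Brownian motion, $N$ is an independent Poisson random measure with intensity $dt\,\nu(d\phi)$, and $\wdt N$ is its compensated version. The two equations may share noise; independent noises, as in \cite{NNNY}, are a special case. The coefficients $b_2,\sigma_2,\gamma_2$ vanish when $y=0$. The boundary process solves
\begin{equation}\label{bdry}
dX^0_t=b_1(X^0_t,0)dt+\sigma_1(X^0_t,0)dW_t+\int\gamma_1(X^0_{t-},0,\phi)\wdt N(dt,d\phi).
\end{equation}

Our main result, Theorem \ref{main}, replaces the sufficient condition of \cite{NNNY} by a necessary and sufficient one and identifies the best rate. It applies whenever the excursions of $X^0$ from a ball satisfy an integrable tail bound, with no condition on the rank of the noise. It also applies when $X^0$ is ergodic and elliptic at a single point of its stationary support. Superlinear coefficients are allowed. One might hope that ergodicity of $X^0$ alone is enough. Theorem \ref{sharp} disproves this and shows that the tail condition is optimal.

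The main idea is to follow $X$ by a boundary solution that is restarted after every few excursions. If $|Y|$ decays exponentially, the $k$th comparison is likely to fail only when it lasts a time of order $k$. The probabilities of these events are summable under our tail condition. Several other ingredients come from earlier work. Cutting paths at returns to a compact set is used in \cite{FS}, for the coupled process. Feedback couplings combined with Girsanov's theorem appear in \cite{Ha,GMR,NNNY}. Small moments and separation of convex sets are familiar from persistence theory \cite{Ben,HN}, and Lemma \ref{growth} is a relative of the semi-uniform ergodic theorems of \cite{Sch,SS}.

Section \ref{s2} states and proves the criterion. Section \ref{s3} computes the exponents of linearizable systems and gives Lyapunov conditions. Section \ref{s4} presents the counterexample, and Section \ref{s5} closes with some remarks.

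\section{Stability of Coupled Jump Diffusions}\label{s2}
We write $|\cdot|$ for Euclidean norms of vectors and matrices, $\|\cdot\|_\nu$ for the norm of $L^2(\nu)$, and $\mu g=\int g\,d\mu$. The subscripts in $\PP_{x,y}$ and $\PP_x$ give the initial values of \eqref{sys} and \eqref{bdry}. The generator of \eqref{sys} is $\op$. The invariant probability measures of $X^0$ form the set $\I$, and the ergodic ones form $\I_e$. The constant $C$ may change from line to line.

\begin{asp}\label{A1}{\rm
The maps $b_i$, $\sigma_i$, and $z\mapsto\gamma_i(z,\cdot)\in L^2(\nu)$ are locally Lipschitz, and \eqref{bdry} does not explode. There is a function $L:\R^{\ell_1}\to[1,\infty)$, with $\ln L$ Lipschitz, such that whenever $|x'-x|\le1$ and $|y|\le1$,
\begin{align}
&2\langle x'-x,b_1(x',y)-b_1(x,0)\rangle+|\sigma_1(x',y)-\sigma_1(x,0)|^2\notag\\
&\qquad+\|\gamma_1(x',y,\cdot)-\gamma_1(x,0,\cdot)\|_\nu^2\le L(x)\big(|x'-x|^2+|y|^2\big),\label{L1}\\
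&2\langle y,b_2(x,y)\rangle+|\sigma_2(x,y)|^2+\|\gamma_2(x,y,\cdot)\|_\nu^2\le L(x)|y|^2.\label{L2}
\end{align}}
\end{asp}

Globally Lipschitz systems satisfy this with $L$ constant. By localization of the Lipschitz theory \cite[Chapter 6]{App}, \eqref{sys} has a unique strong Markov solution up to an explosion time $\zeta$. Moreover, for $X^0_0=x$ and $T<\infty$,
\begin{equation}\label{cont}
\PP\{\zeta>T\}\to1\quad\text{and}\quad\sup_{t\le T}|Z_t-(X^0_t,0)|\to0\text{ in probability,}\qquad\text{as }Z_0\to(x,0).
\end{equation}
In particular, the semigroup $(P_t)$ of $X^0$ preserves bounded continuous functions. Put $A_t=\int_0^tL(X^0_s)ds$.

\begin{asp}\label{A2}{\rm
At least one of the following holds.
\begin{itemize}
\item[(R)] For some $R>0$, the time $\tau=\inf\{t\ge1:|X^0_t|\le R\}$ is a.s.\ finite from every initial point, and
\[
q(u):=\sup_{|x|\le R+1}\PP_x\{A_\tau>u\}\quad\text{satisfies}\quad\int_0^\infty q(u)du<\infty.
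\]
\item[(N)] There is a probability measure $\mu^*$ with $\mu^*L<\infty$ such that, a.s.\ from every initial point, $t^{-1}\int_0^t\delta_{X^0_s}ds\to\mu^*$ weakly and $A_t/t\to\mu^*L$. Moreover, $\sigma_1(x_*,0)$ has a right inverse at some point $x_*$ of the support of $\mu^*$.
\end{itemize}}
\end{asp}

\begin{rem}
Both conditions concern the boundary process only. For constant $L$, (R) is a uniform form of positive recurrence of a ball, and it involves no irreducibility. Proposition \ref{check} derives (R) from a drift inequality and (N) from the hypotheses of \cite{NNNY}.
\end{rem}

\begin{deff}\label{dstab}
The equilibrium $Y=0$ is \emph{exponentially stable in probability}, with rate $\kappa>0$, if for every $x_0$ and $\eps>0$ there are $\delta,C>0$ such that
\[
\PP_{x,y}\{\zeta=\infty,\ |Y_t|\le C|y|e^{-\kappa t}\text{ for all }t\ge0\}\ge1-\eps\quad\text{whenever }|x-x_0|+|y|\le\delta.
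\]
\end{deff}

\begin{deff}
For integers $T\ge1$ and $c\in\R$, let
\[
\Psi_T(x,c)=\limsup_{(x',y)\to(x,0),\ y\ne0}\PP_{x',y}\{T<\zeta,\ |Y_T|>e^{cT}|y|\}.
\]
This is upper semicontinuous in $x$. The \emph{transverse exponent} of $\mu\in\I_e$ is
\[
\lambda(\mu)=\inf\Big\{c:\lim_{T\to\infty}\int\Psi_T(x,c)\mu(dx)=0\Big\},
\]
with $-\infty$ allowed. We set $\lambda^*=\sup_{\mu\in\I_e}\lambda(\mu)$.
\end{deff}

The definition needs no differentiability. If the second equation can be linearized, $\lambda(\mu)$ is the top Lyapunov exponent of the linearization along $X^0$ (Theorem \ref{lin}).

\begin{thm}\label{main}
Let Assumptions \ref{A1} and \ref{A2} hold. Then $Y=0$ is exponentially stable in probability if and only if $\lambda(\mu)<0$ for every $\mu\in\I_e$. In that case:
\begin{itemize}
\item[\rm(i)] $\lambda^*<0$, every $\kappa\in(0,-\lambda^*)$ is a rate, and no $\kappa>-\lambda^*$ is a rate;
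\item[\rm(ii)] for every $x_0$ and $\eps>0$ there is $\delta>0$ such that, if $|x-x_0|+|y|\le\delta$,
\[
\PP_{x,y}\Big\{\zeta=\infty,\ \limsup_{t\to\infty}\frac{\ln|Y_t|}t\le\lambda^*\Big\}\ge1-\eps.
\]
\end{itemize}
\end{thm}

\begin{exam}
Let $N_t$ be a Poisson process of rate one and $g$ a Lipschitz function with compact support. Consider
\[
dX_t=(-X_t+X_t^2Y_t)dt+dN_t,\qquad dY_t=g(X_t)Y_tdt.
\]
Assumption \ref{A1} holds with $L=C(1+x^2)$. Condition (R) follows from Proposition \ref{check}(a) with $V=1+x^4$ and $\varphi(v)=\ln^2(e+v)$. The boundary equation is contractive, so it has a single invariant measure $\mu^*$, and $\lambda^*=\mu^*g$ by Theorem \ref{lin}. Hence exponential stability in probability is equivalent to $\mu^*g<0$.

There is no Brownian noise, so \cite{NNNY} does not apply. Also, the system explodes with positive probability from every point with $y>0$. Indeed, $X\ge X^0$ before $\zeta$, and $X^0_1$ is unbounded above. So with positive probability either $\zeta\le1$, or $X_1$ lies to the right of both $2/Y_1$ and the support of $g$. In the second case $Y$ stays constant from then on and $X$ has drift at least $X^2Y_1/2$. In both cases explosion occurs while $Y\le ye^{\|g\|_\infty}$. Thus the global hypotheses of \cite{FS,NN} fail, even if the coefficients are modified outside a thin strip $\{|y|\le r\}$.
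\end{exam}

The proof of Theorem \ref{main} rests on five lemmas, in which Assumptions \ref{A1} and \ref{A2} are in force. The first concerns the boundary process. The second bounds $\ln|Y|$ by an additive functional of $X$. Let $\C$ be the space of functions $aL+g$, with $a\in\R$ and $g$ bounded and Lipschitz. Each $h\in\C$ satisfies
\begin{equation}\label{reg}
|h|\le CL,\qquad|h(x')-h(x)|\le CL(x)|x'-x|\quad\text{for }|x'-x|\le1.
\end{equation}
Under (R), put $\tau_0=0$ and $\tau_{k+1}=\inf\{t\ge\tau_k+1:|X^0_t|\le R\}$.

\begin{lm}\label{inv}
The set $\I$ is nonempty, convex, and weakly compact. For $h\in\C$, the map $\mu\mapsto\mu h$ is finite and continuous on $\I$. If {\rm(R)} holds and $\max_{\I}\mu h<0$, there is $n$ such that
\begin{equation}\label{cycle}
\E_x\int_0^{\tau_n}h(X^0_s)ds\le-2\quad\text{for all }|x|\le R+1.
\end{equation}
\end{lm}

\begin{proof}
Under (N), the mean occupation measures converge to $\mu^*$ from every initial law, so $\I=\{\mu^*\}$. Assume (R). Let $L_m=L\1_{\{|\cdot|>m\}}$ and $\omega(m)=\sup_{|x|\le R+1}\E_x\int_0^\tau L_m(X^0_s)ds$. Since $\tau\le A_\tau$, for every $u>0$,
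\[
\omega(m)\le uq(u)+\int_u^\infty q(s)ds+u\sup_{|x|\le R+1}\PP_x\Big\{\sup_{s\le u}|X^0_s|>m\Big\}.
\]
The last term vanishes as $m\to\infty$, by \eqref{cont} and compactness. Letting $u\to\infty$ afterwards gives $\omega(m)\to0$.

For $\mu\in\I$ and $j,n\ge1$, the strong Markov property yields
\[
n\,\mu(L_m\wedge j)\le j\,\E_\mu(\tau\wedge n)+n\,\omega(m).
\]
Divide by $n$, and let $n\to\infty$ and then $j\to\infty$. We obtain $\mu L_m\le\omega(m)$. Since $\I$ is closed, compactness and continuity follow.

For $|x|\le R+1$, define a probability measure by $\pi_{x,n}g=\E_x\int_0^{\tau_n}g(X^0_s)ds/\E_x\tau_n$. As $\tau_n\ge n$, the Markov property gives
\[
\pi_{x,n}L_m\le\omega(m),\qquad|\pi_{x,n}(P_tg-g)|\le2t\|g\|_\infty/n.
\]
So any sequence $\pi_{x_n,n}$ has a subsequence converging to some $\mu\in\I$, and along it $\pi_{x_n,n}h\to\mu h$. In particular $\I\ne\emptyset$. If \eqref{cycle} failed for every $n$, we could choose $x_n$ with $\pi_{x_n,n}h\ge-2/n$. This would give $\mu h\ge0$.
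\end{proof}

Let $\zeta_r=\zeta\wedge\inf\{t:|Y_t|>r\}$. Call $h\in\C$ a \emph{growth bound} if there are $r\in(0,1]$ and $\alpha,C>0$ such that, for all $x$, $0<|y|\le r$, and $M\ge0$,
\begin{equation}\label{gb}
\PP_{x,y}\Big\{\ln\frac{|Y_t|}{|y|}>\int_0^th(X_s)ds+M\text{ for some }t\le\zeta_r\text{ with }t<\zeta\Big\}\le Ce^{-\alpha M}.
\end{equation}

\begin{lm}\label{growth}
If $c\in\R$ and $\lambda(\mu)<c$ for all $\mu\in\I_e$, there is a growth bound $h$ with $\max_{\I}\mu h<c$.
\end{lm}

\begin{proof}
Put $\rho_t=\ln(|Y_t|/|y|)-\frac12\int_0^tL(X_s)ds$ for $t<\zeta$, and $\rho_t=-\infty$ for $t\ge\zeta$. It\^o's formula, \eqref{L2}, and Fatou's lemma prove the case $\alpha=2$ of the following statement, and Jensen's inequality gives the rest:
\begin{equation}\label{super}
\exp(\alpha\rho_{t\wedge\zeta_1})\text{ is a supermartingale starting at }1,\qquad0<\alpha\le2.
\end{equation}

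\emph{Step 1: mean growth.} Let $\xi_T=\rho_T\vee(-T^2)$ on $\{T<\zeta_1\}$, and $\xi_T=-T^2$ otherwise. By \eqref{super}, $\E e^{2\xi_T}\le2$, and hence $\E\xi_T^+\le1$. The function
\[
a_T(x)=\limsup_{(x',y)\to(x,0),\ y\ne0}\E_{x',y}\xi_T
\]
is upper semicontinuous, with values in $[-T^2,1]$. We claim that
\begin{equation}\label{mean}
\tfrac12\mu L+\limsup_{T\to\infty}\frac{\mu a_T}T\le\lambda(\mu)\quad\text{for }\mu\in\I_e.
\end{equation}
Take $c'>\lambda(\mu)$ and $\eta>0$, and put $k=\frac12\mu L-c'-\eta$. It suffices to show that $\limsup_T\mu a_T/T\le-k$, which is clear if $k\le0$. For $T\ge k>0$ we have
\[
\E\xi_T\le1-kT+kT\,\PP\{\xi_T>-kT\}.
\]
On the last event $T<\zeta$, and either $|Y_T|>e^{c'T}|y|$ or $\int_0^TL(X_s)ds\le(\mu L-2\eta)T$. By \eqref{cont},
\[
a_T(x)\le1-kT+kT\big[\Psi_T(x,c')+\PP_x\{A_T\le(\mu L-2\eta)T\}\big].
\]
The $\mu$-integral of the bracket tends to zero, by the choice of $c'$ and Birkhoff's theorem. This proves \eqref{mean}. By ergodic decomposition and Fatou's lemma, applied to $(1-a_T)/T\ge0$, the left side of \eqref{mean} is less than $c$ for every $\mu\in\I$.

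\emph{Step 2: a growth bound for one measure.} Fix $\mu\in\I$ and choose $T$ with $\frac12\mu L+(\mu a_T+4)/T<c$. Since $1-a_T$ is nonnegative and lower semicontinuous, there is a compactly supported Lipschitz function $g$ with $0\le g\le1-a_T$ and $\mu g\ge-\mu a_T$. Set
\[
h=\tfrac12L+(4-g)/T,
\]
so that $\mu h<c$. We show that $h$ is a growth bound.

There is $r\in(0,1]$ such that $\E_{x,y}\xi_T\le2-g(x)$ for all $x$ and $0<|y|\le r$. Off the support of $g$ this follows from $\E\xi_T\le1$. On the support it follows from compactness and the definition of $a_T$. Since $\xi_T\ge-T^2$ and $\E e^{2\xi_T}\le2$, Taylor's formula gives $\E e^{\alpha\xi_T}\le1+\alpha\E\xi_T+C_T\alpha^2$ for $0<\alpha\le1$. Hence, for a fixed small $\alpha$,
\begin{equation}\label{block}
\E_{x,y}[e^{\alpha\rho_T};T<\zeta_r]\le e^{\alpha(3-g(x))}\quad\text{for all }x\text{ and }0<|y|\le r.
\end{equation}

For $s\in[0,T)$, let $t_j=s+jT$ and
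\[
G_j=\1_{\{t_j<\zeta_r\}}\exp\Big(\alpha\rho_{t_j}+\alpha\sum_{0\le i<j}g(X_{t_i})\Big).
\]
By \eqref{super}, \eqref{block}, and the Markov property, $\E G_j\le e^{3\alpha j}$. Let $S\le\zeta_r$ be a bounded stopping time, and consider
\[
\E\exp\Big(\alpha\Big[\rho_S+\sum_{i:\,t_i<S}g(X_{t_i})-\frac{4S}T\Big]\Big).
\]
The event $\{S\le s\}$ contributes at most $1$. By \eqref{super}, the event $\{t_j<S\le t_{j+1}\}$ contributes at most $e^{\alpha\|g\|_\infty-4\alpha j}\E G_j\le e^{\alpha\|g\|_\infty-\alpha j}$. So the expectation is bounded independently of $s,S,x,y$. The average over $s\in[0,T)$ of the sum in the bracket equals $T^{-1}\int_0^Sg(X_u)du$. Jensen's inequality therefore gives
\[
\E\Big[\exp\Big(\alpha\ln\frac{|Y_S|}{|y|}-\alpha\int_0^Sh(X_u)du\Big);S<\zeta\Big]\le C.
\]
Take for $S$ the minimum of $n$, $\zeta_r$, and the first passage time in \eqref{gb}. Letting $n\to\infty$ proves \eqref{gb}.

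\emph{Step 3: all measures at once.} By Step 2 and Lemma \ref{inv}, there are growth bounds $h_1,\dots,h_k$ with $\min_i\mu h_i<c$ for every $\mu\in\I$. The compact convex set $\{(\mu h_1,\dots,\mu h_k):\mu\in\I\}$ is thus disjoint from $[c,\infty)^k$. Strict separation gives a probability vector $(w_i)$ with $\max_{\I}\sum_iw_i\mu h_i<c$. By a union bound, $\sum_iw_ih_i$ is a growth bound.
\end{proof}

It remains to control $\int_0^th(X_s)ds$ along the coupled process. This is done in Lemma \ref{robust}, after two preparatory estimates. Given a bounded Lipschitz function $\chi\ge0$, consider
\begin{equation}\label{shadow}
d\wdt X_t=\big[b_1(\wdt X_t,0)+\chi(\wdt X_t)(X_t-\wdt X_t)\big]dt+\sigma_1(\wdt X_t,0)dW_t+\int\gamma_1(\wdt X_{t-},0,\phi)\wdt N(dt,d\phi).
\end{equation}
Put $\Delta=X-\wdt X$ and $I_t=\int_0^t(L-2\chi)(\wdt X_s)ds$.

\begin{lm}\label{couple}
Let $S\le\zeta_1$ be a stopping time such that $|\Delta_t|\le1$ for $t<S$, and suppose that
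\[
|\Delta_0|^2+\int_0^Se^{-I_t}L(\wdt X_t)|Y_t|^2dt\le j
\]
for a constant $j$. Then $\PP\{S<\zeta,\ e^{-I_S}|\Delta_S|^2\ge u\}\le j/u$ for $u>0$. The same holds conditionally when \eqref{shadow} is started at a stopping time.
\end{lm}

\begin{proof}
By It\^o's formula and \eqref{L1}, the drift of $e^{-I_t}|\Delta_t|^2$ before $S$ is at most $e^{-I_t}L(\wdt X_t)|Y_t|^2$. Localization and Fatou's lemma give $\E[e^{-I_S}|\Delta_S|^2;S<\zeta]\le j$.
\end{proof}

\begin{lm}\label{walk}
Let $\bar q$ be nonincreasing and integrable on $[0,\infty)$, and let $(\mathcal G_k)_{k\ge1}$ be a filtration. Suppose $D_k,G_k$ are $\mathcal G_{k+1}$-measurable and
\[
|D_k|\le G_k,\qquad\E[D_k|\mathcal G_k]\le-2,\qquad\PP\{G_k>u|\mathcal G_k\}\le\bar q(u)\quad(u\ge0).
\]
For every $\eps>0$ there is $M$, depending only on $\bar q$ and $\eps$, such that with probability at least $1-\eps$, $\sum_{1\le k<m}D_k+G_m\le M$ for all $m\ge1$.
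\end{lm}

\begin{proof}
For an integer $j$, put $c_k=(j+k)/2$ and $D_k'=D_k\1_{\{G_k\le c_k\}}$. If $j$ is large, $\E[D'_k|\mathcal G_k]\le-1$ for all $k$. Let $\mathcal M_m=\sum_{k\le m}(D_k'-\E[D_k'|\mathcal G_k])$. The H\'ajek--R\'enyi--Chow inequality for martingales gives
\[
\PP\{|\mathcal M_m|\ge c_m\text{ for some }m\}\le\sum_k\frac{\E(D_k')^2}{c_k^2}\le\sum_{i>j}\frac8{i^2}\int_0^iu\bar q(u)du.
\]
Also $\PP\{G_k>c_k\text{ for some }k\}\le\sum_{i>j}\bar q(i/2)$. Both bounds are tails of convergent series, the first by Fubini's theorem. Outside these two events,
\[
\sum_{1\le k<m}D_k+G_m\le-(m-1)+2c_m=j+1.\qedhere
\]
\end{proof}

\begin{lm}\label{robust}
Let $h\in\C$ satisfy $\max_{\I}\mu h<0$. Fix $\kappa>0$, $x_0$, and $\eps>0$, and put
\[
S_\delta=\zeta\wedge\inf\{t:|Y_t|>\delta e^{-\kappa t}\}.
\]
There is $M>0$ such that, for all sufficiently small $\delta$ and all $|x-x_0|\le\delta$, $|y|\le\delta$, the following hold together with $\PP_{x,y}$-probability at least $1-\eps$:
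\begin{itemize}
\item[\rm(a)] $\int_0^th(X_s)ds\le M$ for all finite $t\le S_\delta$;
\item[\rm(b)] $X$ is bounded on bounded subsets of $[0,S_\delta)$;
\item[\rm(c)] if $S_\delta=\infty$, then $\liminf_{t\to\infty}|X_t|<\infty$.
\end{itemize}
\end{lm}

\begin{proof}
By \eqref{reg} and Lemma \ref{inv}, we can choose $\theta\in(0,1]$ so that $\hat h=h+C\theta L$ satisfies
\begin{equation}\label{hhat}
\max_{\I}\mu\hat h<0,\qquad h(x')\le\hat h(x)\quad\text{whenever }|x'-x|\le\theta.
\end{equation}

\emph{Case} (R). Choose $n$ so that \eqref{cycle} holds for $\hat h$. We define stopping times $0=s_0<s_1<\cdots$ and solutions $X^{(k)}$ of \eqref{bdry} on $[s_k,\infty)$, all driven by the noise of \eqref{sys}. The solution $X^{(0)}$ starts at $x_0$. For $k\ge1$, $X^{(k)}$ starts at $X_{s_k}$ if $s_k<\zeta$ and $|X_{s_k}|\le R+1$, and at $0$ otherwise. The increment $s_{k+1}-s_k$ is the time $\tau_n$ of the path $X^{(k)}_{s_k+\cdot}$. Thus $k\le s_k<\infty$. Put
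\[
H_k=\int_{s_k}^{s_{k+1}}L(X^{(k)}_t)dt,\qquad D_k=\int_{s_k}^{s_{k+1}}\hat h(X^{(k)}_t)dt.
\]
The variable $H_0$ is finite and does not depend on $(x,y)$. For $k\ge1$,
\begin{equation}\label{dom}
\PP\{H_k>u|\F_{s_k}\}\le nq(u/n),\qquad\E[D_k|\F_{s_k}]\le-2.
\end{equation}

Let $F_k$ be the event that $|X_t-X^{(k)}_t|>\theta$ for some $t\in[s_k,s_{k+1}]$ with $t<S_\delta$, and, if $k\ge1$, that $X^{(k)}$ starts at $X_{s_k}$. Apply Lemma \ref{couple} from time $s_k$ with $\chi=0$, stopping at $S_\delta$ or when the distance first exceeds $\theta$. On this interval $|Y_t|\le\delta e^{-\kappa k}$, and $\int e^{-I_t}L(X^{(k)}_t)dt\le1$. So we may take $j=2\delta^2e^{-2\kappa k}$, which gives
\[
\PP(F_k)\le\PP\{H_k>u\}+2\theta^{-2}\delta^2e^{u-2\kappa k}\quad\text{for all }u>0.
\]
With $u=\kappa k+\ln(1/\delta)$, we find
\[
\sum_{k\ge0}\PP(F_k)\le\PP\{H_0>\ln(1/\delta)\}+\sum_{k\ge1}nq\Big(\frac{\kappa k+\ln(1/\delta)}n\Big)+\frac{2\delta}{\theta^2(1-e^{-\kappa})}.
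\]
This tends to zero with $\delta$, because $q$ is nonincreasing and integrable.

Suppose that no $F_k$ occurs. If $X$ is within $\theta$ of $X^{(k)}$ at time $s_{k+1}$, then $|X_{s_{k+1}}|\le R+1$, and the next solution starts at $X_{s_{k+1}}$. By induction, $|X-X^{(k)}|\le\theta$ on $[s_k,s_{k+1}]\cap[0,S_\delta)$ for every $k$. This gives (b) and (c). For $t\in[s_m,s_{m+1}]$ with $t\le S_\delta$, \eqref{hhat} gives
\[
\int_0^th(X_s)ds\le CH_0+\sum_{1\le k<m}D_k+CH_m.
\]
Now (a) follows from \eqref{dom} and Lemma \ref{walk} with $G_k=CH_k$.

\emph{Case} (N). Choose a Lipschitz function $\chi\ge0$ with $\chi(x_*)>0$ and with compact support in the open set where $(\sigma_1\sigma_1^\top)(\cdot,0)$ is invertible. Since $\mu^*\chi>0$, we can scale $\chi$ so that $\mu^*(L-2\chi)=-\kappa$. For a path $w$, put
\[
I_t(w)=\int_0^t(L-2\chi)(w_s)ds,\qquad J_t(w)=\int_0^te^{-I_s(w)-2\kappa s}L(w_s)ds.
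\]
Let $\mathcal E$ be the set of c\`adl\`ag paths with $\liminf_{t\to\infty}|w_t|<\infty$ and
\[
\int_0^t\hat h(w_s)ds\le M,\qquad I_t(w)\le M-\kappa t/2,\qquad J_t(w)<M\qquad\text{for all }t.
\]
Almost surely, $I_t(X^0)/t\to-\kappa$, $A_t=O(t)$, and the time average of $\hat h(X^0)$ has a negative limit. Hence $\PP_{x_0}\{X^0\in\mathcal E\}\ge1-\eps/3$ for some $M$.

Start \eqref{shadow} at $x_0$. For $\theta'\in(0,\theta]$, let
\begin{align*}
S&=S_\delta\wedge\inf\{t:|\Delta_t|>\theta'e^{-\kappa t/4}\text{ or }J_t(\wdt X)\ge M\},\\
v_t&=\1_{\{t<S\}}\chi(\wdt X_t)\big[\sigma_1^\top(\sigma_1\sigma_1^\top)^{-1}\big](\wdt X_t,0)\Delta_t,
\end{align*}
with $v_t=0$ where $\chi$ vanishes. Then $\int_0^\infty|v_t|^2dt\le C\theta'^2$. Before $S$, the process $\wdt X$ solves \eqref{bdry} driven by $W+\int v\,dt$ and $N$. By Girsanov's theorem, this pair has the law of $(W,N)$ under an equivalent probability measure whose density has second moment at most $e^{C\theta'^2}$. So that equation has a global solution, by which we continue $\wdt X$ after $S$, and
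\[
\big|\PP\{\wdt X\in\mathcal E\}-\PP_{x_0}\{X^0\in\mathcal E\}\big|\le(e^{C\theta'^2}-1)^{1/2}.
\]
Fix $\theta'$ so that the right side is at most $\eps/3$.

On $\{\wdt X\in\mathcal E,\ S<S_\delta\}$ we have $e^{-I_S}|\Delta_S|^2\ge\theta'^2e^{-M}$. By Lemma \ref{couple} with $j=\delta^2(1+M)$, this event has probability at most $\eps/3$ for small $\delta$. On $\{\wdt X\in\mathcal E,\ S=S_\delta\}$ we have $|X-\wdt X|\le\theta$ before $S_\delta$. Properties (a)--(c) then follow from \eqref{hhat} and the definition of $\mathcal E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\kappa$ is a rate. For $c>-\kappa$, Definition \ref{dstab} gives $\Psi_T(x,c)\to0$ for every $x$. By dominated convergence,
\begin{equation}\label{nec}
\lambda^*\le-\kappa.
\end{equation}

Conversely, let $c\le0$ and suppose that $\lambda(\mu)<c$ on $\I_e$. Lemma \ref{growth} gives a growth bound $h$ and a number $\kappa>-c$ with $\max_{\I}\mu h<-\kappa$. Fix $x_0$ and $\eps$. Apply Lemma \ref{robust} to $h+\kappa$, taking $\delta\le r$ so that $S_\delta\le\zeta_r$. Together with \eqref{gb}, this gives $C_1\ge1$ with the following property. If $|x-x_0|\le\delta$ and $|y|\le\delta$, then with probability at least $1-2\eps$, statements (b) and (c) hold and
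\[
|Y_t|\le C_1|y|e^{-\kappa t}\quad\text{for all }t\le S_\delta\text{ with }t<\zeta.
\]
Let $|y|<\delta/C_1$ and work on this event. We cannot have $S_\delta<\zeta$, since right continuity would give $|Y_{S_\delta}|\ge\delta e^{-\kappa S_\delta}$. By (b), we cannot have $S_\delta=\zeta<\infty$. Thus $S_\delta=\zeta=\infty$, and $\kappa$ is a rate. Taking $c=0$ and using \eqref{nec} proves the equivalence and $\lambda^*<0$. Taking $c\in(\lambda^*,0)$ completes the proof of (i).

For (ii), note that the event just constructed lies in $\bigcup_m\Omega_m$, where
\[
\Omega_m=\{\zeta=\infty,\ Y_t\to0,\ \liminf_{t\to\infty}|X_t|<m\}.
\]
Fix $m$, $\kappa'\in(0,-\lambda^*)$, and $\eps'>0$. By (i) and compactness, there is $\delta'>0$ such that, from every point of $\{|x|\le m,\ |y|\le\delta'\}$, we have $\limsup_tt^{-1}\ln|Y_t|\le-\kappa'$ with probability at least $1-\eps'$. On $\Omega_m$ the process enters this set. By the strong Markov property,
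\[
\PP\big(\Omega_m\cap\{\limsup_{t\to\infty}t^{-1}\ln|Y_t|>-\kappa'\}\big)\le\eps'.
\]
Let $\eps'\to0$, $\kappa'\uparrow-\lambda^*$, and $m\to\infty$.
\end{proof}

\section{Linearizable Systems and Lyapunov Conditions}\label{s3}
\subsection{Stability of Linearizable Systems}
\begin{asp}\label{A3}{\rm
As $y\to0$, locally uniformly in $x$,
\[
b_2(x,y)=B(x)y+o(|y|),\quad\sigma_2^{j}(x,y)=\Sigma_j(x)y+o(|y|),\quad\gamma_2(x,y,\cdot)=\Gamma(x,\cdot)y+o(|y|).
\]
Here $\sigma_2^j$ are the columns of $\sigma_2$, and the last expansion holds in $L^2(\nu)$.}
\end{asp}

The maps $B$, $\Sigma_j$, and $x\mapsto\Gamma(x,\cdot)$ are continuous, being locally uniform limits of continuous maps. Define the matrix process $\Phi$ by $\Phi_0=\mathrm{Id}$ and
\begin{equation}\label{Phi}
d\Phi_t=B(X^0_t)\Phi_tdt+\sum_j\Sigma_j(X^0_t)\Phi_tdW^j_t+\int\Gamma(X^0_{t-},\phi)\Phi_{t-}\wdt N(dt,d\phi).
\end{equation}

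\begin{thm}\label{lin}
Under Assumptions \ref{A1}, \ref{A2}, and \ref{A3}, for every $\mu\in\I_e$,
\[
\lambda(\mu)=\lim_{T\to\infty,\ T\in\mathbb N}\frac1T\ln|\Phi_T|\qquad\PP_\mu\text{-a.s.}
\]
Hence $Y=0$ is exponentially stable in probability if and only if all these limits are negative.
\end{thm}

\begin{proof}
Dividing \eqref{L2} by $|y|^2$ and letting $y\to0$ shows that the linear coefficients also satisfy \eqref{L2}. So $e^{-A_t}|\Phi_t|^2$ is a supermartingale, and $\E_\mu\sup_{t\le1}\ln^+|\Phi_t|\le\frac12\mu L+C$. By Kingman's subadditive ergodic theorem, the limit exists in $[-\infty,\infty)$. Submultiplicativity shows that it does not decrease under time shifts. By stationarity it is shift invariant, and by ergodicity it is a constant $\lambda_1$.

Let $(x',y)\to(x,0)$ with $y/|y|\to\mathbf e$. Stop when one of $|X|$, $|X^0|$, $|Y|/|y|$ exceeds $m$. Until then, $Y/|y|-\Phi\mathbf e$ solves \eqref{Phi} with additional forcing terms. These terms are bounded and tend to zero in probability, by Assumption \ref{A3} and \eqref{cont}. By Doob's and Gronwall's inequalities, the supremum over $[0,T]$ of the stopped difference tends to zero in $L^2$. Letting $m\to\infty$, we conclude that $Y_T/|y|\to\Phi_T\mathbf e$ in probability. Using the coordinate directions for the lower bound, and compactness of the sphere for the upper bound, we get
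\[
\ell_2^{-1}\PP_x\{|\Phi_T|>\sqrt{\ell_2}\,e^{cT}\}\le\Psi_T(x,c)\le\PP_x\{|\Phi_T|\ge e^{cT}\}.
\]
Integration against $\mu$ gives $\lambda(\mu)=\lambda_1$.
\end{proof}

Unlike \cite[Section 3.1]{NNNY}, this requires no nondegeneracy of the angular process $Y/|Y|$, and $\nu$ may be infinite.

\subsection{Lyapunov Conditions}
We first give two ways to verify Assumption \ref{A2}. The transformation used for (a) is that of Douc, Fort, and Guillin \cite{DFG}. Part (b) is a standard asymptotic coupling argument.

\begin{prop}\label{check}
Let Assumption \ref{A1} hold.
\begin{itemize}
\item[\rm(a)] Let $V\ge1$ be a $C^2$ function of $x$ that tends to infinity with $|x|$. Let $\varphi$ be positive, increasing, concave, and $C^1$ on $[1,\infty)$. If, for a constant $K$,
\[
\op V(x,0)\le K-2L(x)\varphi(V(x))\quad\text{for all }x,\qquad\int_1^\infty\frac{dv}{v\varphi(v)}<\infty,
\]
then {\rm(R)} holds.
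\item[\rm(b)] If the coefficients are globally Lipschitz, $\sigma_1(\cdot,0)$ has a bounded right inverse, and $\I\ne\emptyset$, then {\rm(N)} holds with $L$ constant.
\end{itemize}
\end{prop}

\begin{proof}
(a) The integral condition forces $\varphi\to\infty$. Choose $R$ with $\varphi(V(x))\ge K$ for $|x|>R$. Let $H(v)=\int_1^vds/\varphi(s)$ and $G(a,v)=H^{-1}(a+H(v))$ for $a\ge0$. Then $\partial_aG=\varphi(G)$, $\partial_vG=\varphi(G)/\varphi(v)$, and $G$ is concave in $v$. By It\^o's formula, the drift of $G(A_t,V(X^0_t))$ is at most $\varphi(G)[K/\varphi(V)-L]$. This is at most $CG$ everywhere, and it is nonpositive when $|X^0_t|>R$. Hence $e^{-C(t\wedge1)}G(A_t,V(X^0_t))$, stopped at $\tau$, is a supermartingale, and $\E_xH^{-1}(A_\tau)\le e^CV(x)$. Thus $\tau<\infty$ a.s., and
\[
\int_0^\infty q(u)du\le C\int_0^\infty\frac{du}{H^{-1}(u)}=C\int_1^\infty\frac{dv}{v\varphi(v)}<\infty.
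\]

(b) Take $\mu^*\in\I_e$. By Birkhoff's theorem, the occupation measures converge a.s.\ to $\mu^*$ from some initial point $x_0$. Let $X^0$ start at any $x$. Let $\wdt X$ solve \eqref{shadow} from $x_0$, with $X=X^0$ and $\chi$ a large constant. Then $\E|X^0_t-\wdt X_t|^2\le e^{-t}|x-x_0|^2$, so $\int_0^\infty|X^0_t-\wdt X_t|^2dt<\infty$ a.s. Switch the feedback off when this integral reaches $j$, apply Girsanov's theorem, and let $j\to\infty$. It follows that the occupation measures of $\wdt X$ converge a.s.\ to $\mu^*$. Since the integral is finite, so do those of $X^0$.
\end{proof}

\begin{prop}\label{U}
Let Assumption \ref{A1} hold. Let $U$ be $C^2$ on $\R^{\ell_2}\setminus\{0\}$, with $U(0)=\infty$, and suppose that $U(y)-U(y')\le m_0\ln^+(|y'|/|y|)$ for some $m_0>0$ and all $y,y'\ne0$. Suppose there are $r\in(0,1]$ and continuous functions $f_1,f_2$ such that, for $z=(x,y)$ with $0<|y|\le r$,
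\[
\op U(z)\ge f_1(x),\qquad|\sigma_2(z)^\top\nabla U(y)|^2+\|U(y+\gamma_2(z,\cdot))-U(y)\|_\nu^2\le f_2(x).
\]
If $\mu\in\I_e$, $f_1,f_2\in L^1(\mu)$, and $\mu f_1>0$, then $\lambda(\mu)\le-\mu f_1/m_0$.
\end{prop}

\begin{proof}
Take $c\in(-\mu f_1/m_0,0)$ and put $2\eta=\mu f_1+m_0c>0$. Consider the event $\{T<\zeta_r,\ |Y_T|>e^{cT}|y|\}$. On it $\inf_{t\le T}|Y_t|>0$, because the nonnegative supermartingale in \eqref{super} stays at zero once it or its left limit vanishes. It\^o's formula gives, on this event,
\[
\int_0^Tf_1(X_s)ds+\mathcal M_T\le U(Y_T)-U(y)\le(\mu f_1-2\eta)T,
\]
where $\mathcal M$ is a local martingale with $\langle\mathcal M\rangle_T\le\int_0^Tf_2(X_s)ds$. Stop $\mathcal M$ when its bracket reaches $(\mu f_2+1)T$. Chebyshev's inequality and \eqref{cont} then yield
\[
\Psi_T(x,c)\le\PP_x\Big\{\frac1T\int_0^Tf_1(X^0_s)ds\le\mu f_1-\eta\Big\}+\PP_x\Big\{\frac1T\int_0^Tf_2(X^0_s)ds\ge\mu f_2+1\Big\}+\frac{\mu f_2+1}{\eta^2T}.
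\]
By Birkhoff's theorem, the $\mu$-integral of the right side tends to zero.
\end{proof}

\begin{rem}
Theorem \ref{main} and Propositions \ref{check}(b) and \ref{U} recover the decay estimate of \cite[Theorem 2.1]{NNNY}, including the endpoint exponent $-\mu^*f_1/m_0$. The proof given there uses Lipschitz $f_1,f_2$ and exponential moments of the jumps of $U$; continuity and second moments suffice here. With Proposition \ref{check}(a) in place of (b), ellipticity, uniqueness of the invariant measure, and the global Lipschitz condition are all dispensed with.
\end{rem}

\section{Sharpness of the Recurrence Condition}\label{s4}
For globally Lipschitz systems, (R) asks for an integrable bound on $\sup_{|x|\le R+1}\PP_x\{\tau>t\}$. No nonintegrable bound can replace it, even when every boundary solution converges to the same point.

\begin{thm}\label{sharp}
Let $q_0:[0,\infty)\to(0,1]$ be nonincreasing, with $\int_0^\infty q_0(t)dt=\infty$. There is a globally Lipschitz system \eqref{sys} with $\ell_1=\ell_2=1$ such that:
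\begin{itemize}
\item[\rm(a)] $X^0_t\to0$ a.s.\ from every initial point;
\item[\rm(b)] for $R=2$ and all large $t$, $\sup_{|x|\le R+1}\PP_x\{\tau>t\}\le q_0(t)$;
\item[\rm(c)] Assumption \ref{A3} holds, and $t^{-1}\ln\Phi_t\to-1$ a.s.\ from every initial point;
\item[\rm(d)] there are initial points $z_k\to(0,0)$ with $\PP_{z_k}\{Y_t\to\infty\}\to1$.
\end{itemize}
\end{thm}

The drift of the boundary process will have one-sided barriers at the points $-1/n$. An exponentially small $Y$ carries $X$ across them one after another, and at each barrier $X$ risks a long excursion.

\begin{proof}
For $n\ge1$, put
\[
Q_n=\frac{n+1}{2n}\min\{q_0(3^{n+2}),3^{-n}\},\qquad p_n=Q_n-Q_{n+1}>0,\qquad\nu=\sum_np_n\delta_n.
\]
By condensation, $\sum3^nQ_n=\infty$. Since $Q_n=\sum_{j\ge n}p_j$, we have $\sum3^nQ_n\le\frac32\sum3^np_n$. Therefore
\begin{equation}\label{div}
\sum_n3^np_n=\infty.
\end{equation}
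Choose a Lipschitz function $v$, positive on $(0,\infty)$, with $v(x)=x$ on $[0,1]$ and
\[
\int_1^n\frac{dx}{v(x)}=T_n:=3^{n+2}-1\quad\text{for }n\ge2.
\]
For instance, on $[n,n+1]$ take $v(x)=\eps_n+2(1-\eps_n)|x-n-\frac12|$ with a suitable $\eps_n\in(0,1)$. Let $D(m)=2\operatorname{dist}(m,\mathbb Z)$ and
\[
b(x)=\begin{cases}-1-x,&x\le-1,\\ x^2D(-1/x),&-1<x<0,\\ -v(x),&x\ge0.\end{cases}
\]
Set $\psi_n(x)=1\wedge(2-4|n+1/x|)^+$ for $x<0$, and $\psi_n(x)=0$ for $x\ge0$. With the notation $[u]=(u\wedge1)\vee(-1)$, the system is
\begin{align*}
dX_t&=\big(b(X_t)+[X_t\wedge0]^2[Y_t]\big)dt+\int(n-X_{t-})\psi_n(X_{t-})N(dt,dn),\\
dY_t&=\big(-Y_t+2[X_t\vee0][Y_t]+3(Y_t-\tfrac12)^+\big)dt.
\end{align*}
Both drifts are globally Lipschitz. The function $(n-x)\psi_n(x)$ has Lipschitz constant $O(n^3)$, and $p_n\le3^{-n}$. So the jump coefficient is Lipschitz in $L^2(\nu)$, and its compensator is Lipschitz too.

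(a) Once $X^0$ is nonnegative, it makes no more jumps and decreases to $0$. If it stays negative forever, it is nondecreasing. A negative limit would be a zero of $b$, hence equal to some $-1/n$. Then $\psi_n(X^0)=1$ eventually, and the next Poisson point with mark $n$ would send $X^0$ to $n$. So the limit is $0$.

(b) Let $|x|\le3$ and $n\ge3$. If no mark larger than $n$ occurs during $[0,1]$, then $X^0_1\in[-2,n]$, and so $\tau\le1+T_n=3^{n+2}$. For $3^{n+2}\le t<3^{n+3}$, this gives $\PP_x\{\tau>t\}\le Q_{n+1}\le q_0(t)$.

(c) The linearization is $\dot\Phi=(-1+2[X^0\vee0])\Phi$, so the claim follows from (a).

(d) Let $z_k=(-1/k,e^{-3^k})$ with $k\ge2$, and label the initial time $t_k=3^k$. First follow the trajectory without jumps. On it $Y_t=e^{-t}$, and $m=-1/X$ solves $\dot m=D(m)+e^{-t}$. If $m(t_n)=n$, then
\[
m(t)-n=\tfrac13(e^{2t-3t_n}-e^{-t})
\]
until the time $t'$ at which this equals $\frac12$. After that,
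\[
n+1-m(t)=(\tfrac12+e^{-t'})e^{-2(t-t')}-e^{-t}.
\]
Thus $m$ reaches $n+1$ at time
\[
t_{n+1}=3t_n+\ln\big((\tfrac32+e^{-t'})(\tfrac12+e^{-t'})\big)\in[3t_n-\tfrac12,\,3t_n],
\]
where we used $t'\ge9$. In particular $t_{n+1}-\frac14\ge3(t_n-\frac14)$, and so $3^n/2\le t_n\le3^n$ for all $n\ge k$.

On $[t_n,\frac54t_n]$ we have $0\le m-n\le\frac14$, so $\psi_n(X)=1$. The integrated rate of nonzero jumps along the trajectory is therefore at least $\sum_{n\ge k}3^np_n/8$, which is infinite by \eqref{div}. Hence a first nonzero jump occurs a.s. The region $0<\psi_n<1$ corresponds to $\frac14<|m-n|<\frac12$. There $\dot m\ge\frac12$, so the trajectory spends at most one unit of time in it. Consequently, with probability at least $1-\sum_{n\ge k}p_n\ge1-3^{-k}$, the first nonzero jump has a mark $n\ge k$ with $\psi_n=1$.

This jump sends $X$ to $n$ at a time $t\le t_{n+1}\le3^{n+1}<T_n$, when $Y=e^{-t}$. For the next $T_n$ units of time $X\ge1$, so $\dot Y\ge Y$ as long as $Y\le1$. Thus $Y$ reaches $1$. Since $\dot Y\ge\frac12$ whenever $Y\ge1$, it tends to infinity.
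\end{proof}

\begin{rem}
This system satisfies all of (N), with $\mu^*=\delta_0$, except the rank condition at one point. It also satisfies the hypotheses of Proposition \ref{U} with $U=-\ln|y|$, $r=\frac12$, $f_1=1-2[x\vee0]$, and $f_2=0$. So that rank condition cannot be omitted from (N), and the nondegeneracy assumption of \cite{NNNY} cannot simply be deleted.
\end{rem}

\section{Conclusion}\label{s5}
Under a recurrence condition on the boundary process alone, the transverse exponents decide exponential stability in probability and determine its rate. For degenerate noise, integrability of the return-time tails is the exact threshold among tail bounds. The necessity in Theorem \ref{main} refers to Definition \ref{dstab}; we make no claim about weaker forms of stability when $\lambda^*\ge0$. Our proof also uses the differential equation, through \eqref{L1} and \eqref{L2}, so it does not subsume the results of \cite{FS,NN} for general Markov processes. Extensions to switching systems and to equations with delay are natural next steps.

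\end{document}
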